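\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{On Strong Determinacy of Stochastic Games\\ with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinite 2-player stochastic games in which the players observe the play through private signals. An almost-sure objective is strongly determined if either the maximizer can enforce it with probability~1, or the minimizer has one strategy that violates it with positive probability against every opponent. This is known for all Borel objectives under perfect information. With signals it fails already for co-B\"uchi objectives.

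We locate the boundary. All Borel almost-sure objectives are strongly determined if each player can reconstruct the play from his or her observations with one of countably many decoders. The minimizer's decoders must meet deadlines fixed in advance, while the maximizer's may be arbitrarily slow. This covers games with eventual perfect monitoring. It also covers games with private types, which need not even have a value.

Conversely, if a deterministic monitoring structure violates either condition, then some game over it is not strongly determined. For finite-state monitoring, the resulting characterization can be checked in polynomial time.
\end{abstract}

\begin{IEEEkeywords}
stochastic games, strong determinacy, imperfect information, Borel objectives
\end{IEEEkeywords}

\section{Introduction}

\head{Stochastic games with signals.}
Two players, Max (he) and Min (she), repeatedly choose actions, and chance responds. Each player remembers his or her own actions and receives signals about the rest of the play. Max wants the infinite play to lie in a Borel set~$\E$, and Min wants the opposite.

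\head{Weak determinacy.}
A game is weakly determined if it has a value. This holds when the past is public \cite{Martin98,MS98}, and when both players receive the same information \cite{GRSVZ}. Shmaya \cite{Shmaya} proved it under \emph{eventual perfect monitoring}, where every action is learned at some later time. Arieli and Levy \cite{AL} extended this to a class of random signals. On the other hand, a single private bit can destroy the value \cite{Gurel,BLS}.

\head{Strong determinacy with perfect information.}
Strong determinacy asks whether one of the players has a winning strategy for a given probability threshold. For the threshold~1 it is also called \emph{qualitative determinacy}. Gimbert and Horn \cite{GH} proved it for finite turn-based games with tail objectives. Kiefer, Mayr, Shirmohammadi and Wojtczak \cite{KMSW} proved it for countable turn-based games and all Borel objectives. They also showed that it fails at every threshold in $(0,1)$, even for finitely branching B\"uchi games. Their positive proof needs the value of each subgame, and it needs Max to see when his prospects have deteriorated. Neither is available with private signals.

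\head{Strong determinacy with imperfect information.}
Bertrand, Genest and Gimbert \cite{BGG} showed that finite-state games with signals are strongly determined for almost-sure reachability and B\"uchi objectives (see also \cite{GS}), but not for almost-sure co-B\"uchi objectives. So the theorem of \cite{KMSW} depends on what the players know. We ask how much they have to know.

\head{Our contribution to determinacy.}
A \emph{decoder} reads the observations of one player and gradually writes down a guess at the play, without ever retracting anything. It is \emph{punctual} if it writes each step by a deadline that does not depend on its input. Theorem~\ref{thm:det} shows that all Borel almost-sure objectives are strongly determined if
\begin{itemize}
\item countably many decoders for Max recover all plays, and
\item countably many punctual decoders for Min do so too.
\end{itemize}
The signals may be random, and a negligible set of plays may be excepted. A player need never find out which decoder is the right one. As a result the theorem applies to games that are not weakly determined.

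\head{Our contribution to information requirements.}
For deterministic monitoring these conditions are exact. All games over a monitoring structure are strongly determined if and only if the structure satisfies both (Theorem~\ref{thm:char}). In particular, the asymmetry between the players is real: the same secret can be harmless when Min holds it and destroy determinacy when Max holds it. For finite-state monitoring, the conditions become two forbidden patterns in a graph (Theorem~\ref{thm:finite}). Table~\ref{tab} lists some instances.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Information & (C1) & (C2) & Determined\\ \hline
Perfect & yes & yes & yes \cite{KMSW}\\
Eventual perfect monitoring & yes & yes & {\bf yes}\\
Finitely many private types & yes & yes & {\bf yes}\\
History shown at random times & yes & yes & {\bf yes}\\
Min holds a renewable secret & yes & yes & {\bf yes}\\
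Max holds a renewable secret & yes & no & {\bf no}\\
Min's actions are never shown & no & yes & {\bf no}\\ \hline
\end{tabular}
\smallskip
\caption{Strong determinacy of all Borel almost-sure objectives. (C1) and (C2) are the two decoding conditions. In the last two rows, some game over the structure is not strongly determined. Boldface entries are proved here.}
\label{tab}
\end{table}

\head{Earlier ideas that we use.}
From Shmaya \cite{Shmaya} we take the method of passing to a game with announced mixed actions, extracting closed sets, and returning by a minimax theorem. In his setting the auxiliary game eventually reveals the play. Ours does not, and Max must win without the announcements from which he could compute posteriors. The decoders are what bridges this gap. Reset strategies come from \cite{GH,KMSW}, and letting Min guess hidden information comes from \cite{BGG}. The converse uses the Solecki dichotomy \cite{Solecki,Zapletal,PS}.

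\section{Preliminaries}

A \emph{game} $\G$ proceeds in rounds $0,1,2,\ldots$. In each round Max picks an action $a$, and Min simultaneously picks an action $b$. Then a triple $(s,c,d)$ is drawn from a finitely supported distribution, which may depend on $a$, $b$ and the entire past. Max receives the signal $c$, Min receives $d$, and nobody sees~$s$. Since the dynamics may depend on the past, this includes finitely branching games on countable state spaces.

A \emph{history} is a finite sequence of tuples $(a,b,s,c,d)$ that can arise in this way, and a \emph{play} is an infinite one. We write $\Omega$ for the set of plays, $\omega|t$ for the prefix of length $t$, and $\sqsubseteq$ for the prefix order. The \emph{view} $X(h)$ of Max is the sequence of pairs $(a,c)$ in $h$. The view $Y(h)$ of Min is the sequence of pairs $(b,d)$. The maps $X$ and $Y$ extend to plays. The set of actions available to a player is finite and nonempty, and depends only on that player's view. Hence $\Omega$ is compact.

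\head{Strategies.}
A strategy maps each finite view of its player to a distribution over the available actions. For a Max strategy $\sigma$, the \emph{weight} $\sigma[x]$ is the product of the probabilities that $\sigma$ gives to the actions in the view $x$. Weights $\pi[y]$ for Min are defined likewise. We identify strategies with equal weights. The strategies of a player then form a compact convex set, and averaging weights over a random choice of strategy gives a strategy, called a \emph{mixture} (Kuhn's theorem).

\head{Probability Measure and Events.}
Let $\kappa(h)$ be the product of the chance probabilities along $h$. The measure $\Prob_{\sigma,\pi}$ on $\Omega$ is given by
\[
\Prob_{\sigma,\pi}(h)=\sigma[X(h)]\;\pi[Y(h)]\;\kappa(h).
\]
It is affine in each strategy, and the probability of an open set is lower semicontinuous in $\sigma$. We write $\pi\le C\pi'$ if this inequality holds for all weights. It implies $\Prob_{\sigma,\pi}\le C\,\Prob_{\sigma,\pi'}$, and similarly for Max.

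A set of plays is \emph{negligible} if it lies in a Borel set that has probability~0 even when both actions are chosen, possibly at random, with knowledge of the entire history.

We use the following minimax theorem \cite{Fan}. Let $S$ be compact and convex, and let $T$ be convex. Let $f\colon S\times T\to\mathbb R$ be affine in each argument and upper semicontinuous in the first. Then $\max_S\inf_T f=\inf_T\max_S f$.

\head{Objectives.}
Let $\E\subseteq\Omega$ be Borel. A strategy $\sigma$ is \emph{winning} for Max if $\Prob_{\sigma,\pi}(\E)=1$ for all $\pi$. A strategy $\pi$ is \emph{winning} for Min if $\Prob_{\sigma,\pi}(\E)<1$ for all $\sigma$. The almost-sure objective $(\E,{=}1)$ is \emph{strongly determined} if one of the players has a winning strategy.

\head{Decoders.}
A \emph{decoder} for a player is a $\sqsubseteq$-monotone map $g$ from the finite views of that player to finite sequences, with $|g(x)|\le|x|$. It \emph{recovers} a play $\omega$ if its outputs along the view of $\omega$ converge to $\omega$. It is \emph{punctual} if the minimum of $|g(x)|$ over all views of length $t$ tends to infinity with $t$.

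Every set $C$ of plays has a \emph{canonical decoder}. On a view of length $t$ it outputs the longest common prefix, cut at length $t$, of the plays in $C$ compatible with that view. If there are none, it repeats its previous output. It recovers $\omega\in C$ if every sequence in $C$ whose views converge to the view of $\omega$ itself converges to $\omega$. For closed $C$, by compactness, it suffices that no other play in $C$ has the same view as $\omega$.

\begin{lemma}\label{lem:punctual}
The plays recovered by a punctual decoder for Min form a closed set on which $Y$ is injective. Conversely, let $Y$ be injective on a closed set $C$. Then there is a nondecreasing unbounded function $\ell$ with $\ell(t)\le t$ such that $Y(\omega|t)$ determines $\omega|\ell(t)$ for $\omega\in C$. Moreover, one punctual decoder recovers all of $C$.
\end{lemma}
\begin{proof}
A punctual $g$ recovers $\omega$ iff $g(Y(\omega|t))\sqsubseteq\omega$ for all~$t$, which is a closed condition. It recovers at most one play per view. Conversely, the inverse of $Y$ on the compact set $C$ is uniformly continuous, which gives $\ell$. The decoder outputs $\omega|\ell(t)$. On views incompatible with $C$ it pads its previous output to length $\ell(t)$.
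\end{proof}

\section{Determinacy}

\subsection{The Decoding Conditions}

We consider two conditions on a game.
\begin{enumerate}
\item[(C1)] There are countably many decoders for Max such that every play outside a negligible set is recovered by one of them.
\item[(C2)] There are countably many \emph{punctual} decoders for Min such that every play outside a negligible set is recovered by one of them.
\end{enumerate}

\begin{theorem}\label{thm:det}
In a game that satisfies (C1) and (C2), every Borel almost-sure objective is strongly determined.
\end{theorem}

\begin{example}\rm
Under eventual perfect monitoring, $X$ and $Y$ are injective, so one punctual decoder per player suffices.

Suppose instead that chance first gives each player a private type from a finite set, and everything afterwards is public. Then one punctual decoder for each type of the opponent suffices.

Finally, suppose that in each round, with conditional probability at least $p>0$, the whole history is shown to both players. Let $C_n$ be the set of plays in which this happens between times $k^2$ and $(k+1)^2$ for every $k\ge n$. Each $C_n$ is closed, and both views are injective on it. By the Borel--Cantelli lemma, the plays outside $\bigcup_n C_n$ are negligible.
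\end{example}

\begin{remark}\rm
Theorem~\ref{thm:det} contains the almost-sure determinacy theorem of \cite{KMSW}. In a turn-based game with perfect information, an infinite choice can be replaced by a ladder of binary choices. A player who stays on his or her ladder forever loses, and chance leaves its ladders almost surely.
\end{remark}

The proof has three stages. We first arrange that Min's view determines the play. We then remove the actions that Max cannot afford. Finally we solve an auxiliary game with perfect information and transfer the solution back.

\subsection{Three Lemmas}

The first lemma is a form of Martin's theorem \cite{Martin98}. We include his argument because we need closed sets and pure strategies.

\begin{lemma}\label{lem:martin}
Consider a finitely branching turn-based stochastic game with perfect information on a tree, and a Borel set $W$ of plays. From every position one of the following holds.
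\begin{enumerate}
\item[(a)] For some closed $K\subseteq W$, a pure Max strategy guarantees $K$ probability at least $7/8$.
\item[(b)] For some closed $K$ disjoint from $W$, a pure Min strategy guarantees $K$ probability at least $1/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Players I and II move down the tree while maintaining a stake $c\in(0,1]$, initially $7/8$. Player I moves at Max positions and II at Min positions, leaving the stake unchanged. At a random position, I assigns numbers $c(p)\in[0,1]$ to the successors $p$, with mean at least $c$. Then II moves to some $p$ with $c(p)>0$, and $c(p)$ becomes the stake. Player I wins iff the path is in $W$. By Borel determinacy \cite[Theorem~20.5]{Kechris}, one of them has a winning strategy.

Suppose that I has one. Let $T$ be the tree of positions that can occur under it, and set the stake to 0 outside $T$. If Max copies the moves of I, the stake is a submartingale in $[0,1]$. So the play stays in $T$ with probability at least $7/8$. The branches of $T$ give (a).

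Suppose that II has one. We build a tree $T$, attaching to each of its positions a run consistent with the strategy of II. It contains all successors of its Max positions, and the successor chosen by II at its Min positions.

Consider a random position of $T$ at depth $k$ with stake $c$. Let $\theta(p)$ be the infimum of $c(p)$ over the moves of I that II answers with $p$, or 1 if there are none. The mean of $\theta$ is at most $c$. Otherwise $\max(\theta-\eta,0)$ would be a legal move for small $\eta>0$, and the answer to it would contradict the definition of $\theta$. Add to $T$ every $p$ that occurs as an answer, using a move with $c(p)\le\theta(p)+2^{-k-5}$.

Set the stake to 1 outside $T$. If Min copies the moves of II, the expected stake never exceeds $7/8+1/16$. So the branches of $T$ give (b).
\end{proof}

\begin{lemma}\label{lem:tips}
It suffices to prove Theorem~\ref{thm:det} for games that satisfy (C1) and in which $Y$ is injective on $\Omega$.
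\end{lemma}
\begin{proof}
By (C2) and Lemma~\ref{lem:punctual}, there are closed sets $C_0,C_1,\ldots$ on each of which $Y$ is injective, and whose union has a negligible complement. Let $\iota(h)$ be the least $n$ such that $h$ is a prefix of a play in $C_n$, or $\infty$ if there is none. This index is nondecreasing along plays.

Define $\G'$ by enlarging Min's signals. Whenever a round produces a history $h$ whose index has just increased or is $\infty$, she is told $h$. Call this a \emph{tip}. We identify the histories of $\G$ and $\G'$, so (C1) is preserved.

In $\G'$, Min's view determines the play. This is clear if she gets infinitely many tips. Otherwise the play lies in $C_{\iota(h)}$, where $h$ is the last tip (or the empty history), and $Y$ is injective on that set.

A winning Max strategy in $\G'$ is also winning in $\G$. Now let $\pi'$ be winning for Min in $\G'$. For each finite list $m$ of tips, let $\pi_m$ be a strategy in $\G$ that acts as $\pi'$ would if the tips were those in $m$. Let $\Omega_m$ be the closed set of plays whose list of tips is exactly $m$. The measures $\Prob_{\sigma,\pi'}$ and $\Prob_{\sigma,\pi_m}$ agree on all prefixes of plays in $\Omega_m$, and hence on all Borel subsets of $\Omega_m$.

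Every play in $\bigcup_n C_n$ has finitely many tips, so $\bigcup_m\Omega_m$ has probability~1. Thus for each $\sigma$ there is an $m$ with $\Prob_{\sigma,\pi_m}(\E)<1$. A mixture that gives positive probability to every $\pi_m$ is therefore winning in $\G$.
\end{proof}

The next lemma replaces the transfinite removal of states in \cite{KMSW}. It does not refer to values.

\begin{lemma}\label{lem:prune}
Suppose that Min has no winning strategy. Then one can delete actions of Max, leaving at least one at each remaining view, so that the resulting game satisfies:
\begin{enumerate}
\item[$(\star)$] For every $\pi$ and $s\in\N$, every way for Max to play the first $s$ rounds extends to a strategy $\sigma$ with $\Prob_{\sigma,\pi}(\E)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R(\pi)$ be the set of finite views $x$ such that some $\sigma$ has $\sigma[x]>0$ and $\Prob_{\sigma,\pi}(\E)=1$. It contains the empty view, and $\pi'\le C\pi$ implies $R(\pi)\subseteq R(\pi')$. Put $R=\bigcap_\pi R(\pi)$. There are only countably many finite views, so a countable mixture $\pi^*$ satisfies $R(\pi^*)=R$.

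Given $\pi$, let $\pi^+=(\pi+\pi^*)/2$. Then $R(\pi^+)=R$. Mixing one witness for each $x\in R$ gives a strategy $\sigma_\pi$ with $\Prob_{\sigma_\pi,\pi}(\E)=1$ whose weights are positive exactly on $R$.

Delete the actions that lead out of $R$. What remains is exactly the set of actions used by $\sigma_\pi$, for any $\pi$. Let $\sigma$ play the remaining actions in any way for $s$ rounds and then follow $\sigma_\pi$. Then $\sigma\le C\sigma_\pi$ for some $C$, so $\Prob_{\sigma,\pi}(\E)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

Assume that $Y$ is injective and that Min has no winning strategy. Restrict Max as in Lemma~\ref{lem:prune}. This preserves (C1) and injectivity, and a winning Max strategy in the restricted game is winning in the original one. So we may assume $(\star)$.

Let $g_1,g_2,\ldots$ be the decoders from (C1). Let $\ell$ be the function from Lemma~\ref{lem:punctual} for $C=\Omega$. Write $X$ also for the random infinite view of Max. In round $t$, both players know $X|\ell(t)$.

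\head{Rounding.}
Let $m_t$ bound the number of actions available in round $t$, and put $N_t=2^{t+3}m_t^2$. A \emph{prescription} for round $t$ maps each view of length $t$ of a player to a distribution over actions whose probabilities are multiples of $1/N_t$. There are finitely many. A \emph{grid strategy} is a sequence of prescriptions, one for each round.

To round a distribution, round down all entries except a largest one, and let that entry absorb the difference. No entry grows by a factor above $1+2^{-t-3}$. If we round up instead, no entry shrinks by a factor below $1-2^{-t-3}$. Multiplying over $t$, every $\sigma$ and every $\pi$ have grid strategies $\sigma'$ and $\pi'$ with
\begin{equation}\label{eq:round}
\sigma'\le2\sigma\qquad\text{and}\qquad\pi\le2\pi'.
\end{equation}
Rounds that are already on the grid are left unchanged.

\head{The announcement game.}
We define a game $\G^*$ with perfect information. At the start of stage $t$, a Max view of length $\ell(t)$ has been \emph{published}. Max announces a prescription $\alpha_t$, and then Min announces a prescription $\beta_t$. Chance extends the published view to length $\ell(t+1)$, using its conditional law in $\G$ under the announced prescriptions. This is well defined since $\ell(t+1)\le t+1$. Only extensions of positive probability are included. A play of $\G^*$ is a triple $(\alpha,\beta,x)$ of two grid strategies and an infinite view of Max.

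A \emph{plan} for a player is a sequence $\gamma=(\gamma_t)$, where $\gamma_t$ maps Max views of length $\ell(t)$ to that player's prescriptions for round $t$. Both players can execute plans in $\G$, so we regard plans as strategies there. For an infinite view $x$, let $\gamma(x)$ be the grid strategy $(\gamma_t(x|\ell(t)))_t$. If $X(h)\sqsubseteq x$, then the plan $\gamma$ and the strategy $\gamma(x)$ give the same weight to the player's view of $h$. This has two consequences.

First, if both players follow plans, then $X$ has the same law in $\G$ as the published view has in $\G^*$.

Second, posteriors can be computed from Min's announcements. Define the events
\[
G_{j,t}=\{\omega\mid g_j(X(\omega|t))\sqsubseteq\omega\},
\]
which decrease in $t$. For a grid strategy $\beta$ of Min and an infinite view $x$, put
\[
q_{j,t}(\beta,x)=
\frac{\sum_{h:\,X(h)=x|t,\ g_j(x|t)\sqsubseteq h}\ \beta[Y(h)]\,\kappa(h)}
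{\sum_{h:\,X(h)=x|t}\ \beta[Y(h)]\,\kappa(h)},
\]
with $0/0=0$. This depends only on finite prefixes of $\beta$ and $x$. The weight of Max cancels when we condition on his view. So for every Max strategy $\sigma$ and every Min plan $\gamma$, almost surely
\begin{equation}\label{eq:post}
q_{j,t}(\gamma(X),X)=\Prob_{\sigma,\gamma}\big(G_{j,t}\ \big|\ X|t\big).
\end{equation}

Call $(\beta,x)$ \emph{bad} if, for some $j$, the outputs of $g_j$ along $x$ converge to a play outside $\E$ and $\inf_t q_{j,t}(\beta,x)>0$. The objective of Max in $\G^*$ is the Borel set
\[
W=\{(\alpha,\beta,x)\mid(\beta,x)\text{ is not bad}\}.
\]
For a closed set $K$ of plays of $\G^*$, let $\hat K$ be its projection to the pairs $(\beta,x)$. This projection is compact.

\head{Strategy $\hat\pi$:}
We show that case (b) of Lemma~\ref{lem:martin} never holds at the start of a stage. Suppose that it holds at a position $z$ at the start of stage $s$, with closed set $K$ and pure strategy~$\tau$. Let $p>0$ be the probability of the view published at $z$ under the prescriptions in $z$. Let $\Sigma_z$ be the convex set of Max strategies in $\G$ that follow his prescriptions in $z$ for the first $s$ rounds. For $\sigma\in\Sigma_z$ and a Min plan $\gamma$, put
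\[
F(\sigma,\gamma)=\Prob_{\sigma,\gamma}\big((\gamma(X),X)\in\hat K\big).
\]

Given $\sigma\in\Sigma_z$, take $\sigma'\in\Sigma_z$ as in \eqref{eq:round}. If Max announces $\sigma'$ from $z$ onwards, then the answers of $\tau$ depend only on the published view. Together with Min's prescriptions in $z$, they define a plan $\gamma$ (completed arbitrarily on other views). We have $F(\sigma',\gamma)\ge p/16$, and hence $F(\sigma,\gamma)\ge p/32$.

The plans form a product of finite sets, which is compact. As $\hat K$ is closed, $F(\sigma,\cdot)$ is a decreasing limit of functions that depend on finitely many coordinates. So it is upper semicontinuous. Also, $F$ is affine in $\sigma$. The minimax theorem now gives a probability measure $\mu$ on plans with
\[
\int F(\sigma,\gamma)\,d\mu(\gamma)\ge p/32\qquad\text{for all }\sigma\in\Sigma_z.
\]
Let $\hat\pi$ be the mixture of plans according to $\mu$.

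Suppose that $F(\sigma,\gamma)>0$. All pairs in $\hat K$ are bad. So for some $j$, the event $B$ that $j$ witnesses the badness of $(\gamma(X),X)$ has positive probability. This event depends only on $X$. By \eqref{eq:post} and dominated convergence for conditional expectations \cite[Section~4.6]{Durrett}, almost surely
\[
q_{j,t}(\gamma(X),X)\longrightarrow\Prob_{\sigma,\gamma}\Big(\bigcap\nolimits_tG_{j,t}\ \Big|\ X\Big).
\]
The limit is positive on $B$, so $B\cap\bigcap_tG_{j,t}$ has positive probability. On this event the actual play is the one output by $g_j$, which lies outside $\E$. Thus $\Prob_{\sigma,\gamma}(\E)<1$.

It follows that $\Prob_{\sigma,\hat\pi}(\E)<1$ for all $\sigma\in\Sigma_z$. This contradicts $(\star)$.

\head{Strategy $\hat\sigma$:}
Hence case (a) holds at every position $z$ at the start of a stage. Fix a closed set $K_z\subseteq W$ and a pure strategy $f_z$ witnessing it. Max starts with $f_z$ for the root $z$. When a stage starts at a position $z'$ that no play of the current set $K_z$ passes through, he \emph{resets} to $f_{z'}$ and $K_{z'}$.

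For $r\ge1$, let $K_r$ be the set of plays of $\G^*$ with fewer than $r$ resets. It is closed and contained in $W$. The reset strategy guarantees it probability at least $1-8^{-r}$.

This strategy uses Min's announcements, which Max does not hear in $\G$. We eliminate them as follows. Let $A_r$ be the set of pairs $(\beta,\omega)$ such that, for all $j\ge1$ and all $t$,
\[
\omega\in G_{j,t}\ \Longrightarrow\ q_{j,t}(\beta,X(\omega))\ge8^{-r}2^{-j}.
\]
The set $A_r$ is closed. Therefore the projection
\[
D_r=\{\omega\mid\exists\beta.\ (\beta,X(\omega))\in\hat K_r\text{ and }(\beta,\omega)\in A_r\}
\]
is a closed set of plays of $\G$. It does not depend on any strategy of Min.

Let $\omega\in D_r$ with witness $\beta$, and suppose that $g_j$ recovers $\omega$. Then $\omega\in G_{j,t}$ for all $t$, so $\inf_tq_{j,t}(\beta,X(\omega))>0$. Since $(\beta,X(\omega))$ is not bad, $\omega\in\E$. By (C1), we conclude that
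\begin{equation}\label{eq:inside}
D_r\setminus\E\text{ is negligible.}
\end{equation}

Now fix $\pi$, and take $\pi'$ as in \eqref{eq:round}. Against the announcements $\pi'$, the reset strategy defines a plan $\sigma$ for Max. Under $\Prob_{\sigma,\pi'}$, we have $(\pi',X)\notin\hat K_r$ with probability at most $8^{-r}$.

For each $j$, let $T$ be the first time $t$ with $q_{j,t}(\pi',X)<8^{-r}2^{-j}$. It is a stopping time for Max's view. If $(\pi',\omega)$ violates the condition of $A_r$ for this $j$, then $T<\infty$ and $\omega\in G_{j,T}$. By \eqref{eq:post}, this has probability at most $8^{-r}2^{-j}$. Summing over $j$, we have $(\pi',\omega)\notin A_r$ with probability at most $8^{-r}$.

Since $\pi\le2\pi'$, we obtain $\Prob_{\sigma,\pi}(\Omega\setminus D_r)\le4\cdot8^{-r}$ for all $r$. So for every $\pi$ there is a $\sigma$ with
\begin{equation}\label{eq:sum}
\sum_{r\ge1}2^r\,\Prob_{\sigma,\pi}(\Omega\setminus D_r)\le2.
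\end{equation}
Each partial sum is affine in both strategies and lower semicontinuous in $\sigma$. By the minimax theorem, the strategies $\sigma$ that keep a given partial sum at most 2 against all $\pi$ form a nonempty compact set. These sets are nested, so a single strategy $\hat\sigma$ satisfies \eqref{eq:sum} against all $\pi$.

Hence $\Prob_{\hat\sigma,\pi}(\bigcup_rD_r)=1$ for all $\pi$. By \eqref{eq:inside}, $\hat\sigma$ is winning. \qed

\section{Information Requirements}

A \emph{monitoring structure} $\M$ is a game without chance and with fixed finite action sets. Its signals are arbitrary functions of the actions played so far. Only the empty set is negligible in $\M$.

A \emph{game over} $\M$ inserts a \emph{public round} before each round of $\M$. In a public round the players choose messages from finite sets, and chance draws an outcome from a finitely supported distribution that may depend on the whole history. The messages and the outcome are shown to both players. The game is \emph{chance-free} if the outcomes are trivial.

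For example, the games over the trivial structure are the finitely branching concurrent stochastic games with observed actions. Public rounds ensure that both players have choices to make. A converse needs some such freedom, because a game in which one player has no choices is strongly determined whatever the signals are.

\begin{theorem}\label{thm:char}
For every monitoring structure $\M$ the following are equivalent.
\begin{enumerate}
\item[(1)] In all games over $\M$, all Borel almost-sure objectives are strongly determined.
\item[(2)] In all chance-free games over $\M$, all $\mathbf\Sigma^0_3$ almost-sure objectives are strongly determined.
\item[(3)] $\M$ satisfies (C1) and (C2).
\end{enumerate}
\end{theorem}

\begin{remark}\rm
In the language of computability, (3) says that, relative to one fixed oracle, every play is Turing reducible to Max's view and truth-table reducible to Min's view.
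\end{remark}

Clearly (1) implies (2). A decoder for $\M$ becomes a decoder for any game over $\M$ by copying the public rounds, and this preserves punctuality. So (3) implies (1) by Theorem~\ref{thm:det}. Lemmas~\ref{lem:phase} and~\ref{lem:bell} below show that (2) implies (3).

In what follows, \emph{time} $t$ is the public round at which the history of $\M$ has length $t$. The symbols $\Omega$, $X$ and $Y$ refer to $\M$.

\subsection{What Min Must Know}

If (C2) fails, Max can keep creating new secrets. We turn each of them into a stopping game, in the spirit of the examples in \cite{Gurel,BGG}.

\begin{lemma}\label{lem:phase}
If $\M$ violates (C2), then some chance-free game over $\M$ has an $F_\sigma$ almost-sure objective that is not strongly determined.
\end{lemma}
\begin{proof}
Call a history \emph{small} if the plays extending it are covered by countably many closed sets on which $Y$ is injective. Let $K$ be the closed set of plays with no small prefix. It is nonempty, since otherwise (C2) would hold by Lemma~\ref{lem:punctual}.

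Let $h$ be a prefix of a play in $K$. Then $Y$ is not injective on the plays of $K$ extending $h$. Indeed, all other plays extending $h$ have a small prefix, so injectivity would make $h$ small. Fix distinct plays $\omega^0_h,\omega^1_h\in K$ that extend $h$ and have the same view for Min. Fix a length $d(h)$ by which they differ. They have the same actions of Min, so they differ in the actions of Max.

In the public rounds each player sends a bit. The play is divided into \emph{phases}, the first of which starts at the empty history. A phase that starts at the history $h$ of $\M$ has these rules.
\begin{itemize}
\item Min plays her actions of $\omega^0_h$. Max plays his actions of $\omega^k_h$ for some $k\in\{0,1\}$, the \emph{type} of the phase.
\item From time $d(h)$ on, a 1 from Max is a \emph{stop} and a 1 from Min is a \emph{claim}. The first stop or claim ends the phase. The next phase starts at the current history of $\M$.
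\item Max may stop only if $k=1$. Min may claim only if $k=0$ or Max stops at the same time.
\end{itemize}
Breaking a rule is a \emph{foul}. Let $\E$ be the event that Min fouls strictly before any foul of Max, or that nobody fouls and some phase of type 0 lasts forever. This is an $F_\sigma$ set.

In the absence of fouls, a finished phase has type 1 iff it ended with a stop. So both players then know the full history at the start of each phase.

\head{Min has no winning strategy.}
Fix $\pi$. At the start of each phase Max chooses the type by a fair coin, and he sends 0 until he stops. Until he stops or she fouls, Min's view does not depend on the type. Let $S$ be the time at which she would first claim, without an earlier foul, if he never stopped. Put $S=\infty$ if there is no such time. The law of $S$ does not depend on the type.

Max picks $T\ge d(h)$ with $\Prob(T\le S<\infty)\le1/2$, and he stops at time $T$ if the type is 1. The phase ends without a foul with probability at most
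\[
\tfrac12\Prob(S<\infty)+\tfrac12\Prob(S\ge T)\le\tfrac34.
\]
So almost surely Min fouls first, or some phase lasts forever without a foul. Such a phase has type 0. Hence $\E$ has probability~1.

\head{Max has no winning strategy.}
Suppose that $\sigma$ is winning. Min plays her prescribed actions, and we define her claims phase by phase. Consider a foul-free history of positive probability at which phase $n\ge1$ starts.

If Min never claimed again, an everlasting foul-free phase of type 1 would lie outside $\E$. So it has conditional probability~0. Hence there is a time $S\ge d(h)$ such that, with conditional probability at most $2^{-n-1}$, the type is 1 and Max has neither fouled nor stopped by time $S$. Min claims at time $S$ if the phase is still running.

Now no phase lasts forever, and Min fouls first with probability at most $\sum_{n\ge1}2^{-n-1}=1/2$. So $\E$ has probability at most $1/2$, a contradiction.
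\end{proof}

\subsection{What Max Must Know}

Let $U=(\N\cup\{\infty\})^{\N}$. We write $U_d$ for $U$ with the product of discrete topologies. We write $U_c$ for $U$ with the compact product topology in which $n\to\infty$ in each coordinate.

We use the Solecki dichotomy, proved in \cite{Solecki} for Baire class~1 and extended in \cite{Zapletal,PS}. Let $f\colon D\to D'$ be a Borel map between Polish spaces. Then either $D$ is a countable union of sets on which $f$ is continuous, or there are topological embeddings $\varphi\colon U_c\to D$ and $\psi\colon U_d\to D'$ with $f\circ\varphi=\psi$.

\begin{lemma}\label{lem:family}
If $\M$ violates (C1), then there is a topological embedding $u\mapsto\omega_u$ of $U_d$ into $\Omega$ such that $u\mapsto X(\omega_u)$ is continuous on $U_c$.
\end{lemma}
\begin{proof}
Suppose that uncountably many plays share a view of Max. They form a compact set, which contains a Cantor set and hence a copy of $U_d$. On this copy $X$ is constant.

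Otherwise, by the Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris}, there are Borel right inverses $f_k\colon X(\Omega)\to\Omega$ of $X$ whose ranges cover $\Omega$. If $f_k$ is continuous on a set $D$, then the canonical decoder of $f_k(D)$ recovers all of $f_k(D)$. Since (C1) fails, some $f_k$ falls under the second case of the dichotomy. Put $\omega_u=\psi(u)$. Then $X(\omega_u)=\varphi(u)$.
\end{proof}

Thus every coordinate of $u$ is fixed by a finite part of $\omega_u$, yet Max cannot tell $\infty$ from a large number in any bounded time.

\begin{lemma}\label{lem:bell}
If $\M$ violates (C1), then some chance-free game over $\M$ has a $\mathbf\Sigma^0_3$ almost-sure objective that is not strongly determined.
\end{lemma}
\begin{proof}
Take $(\omega_u)$ from Lemma~\ref{lem:family}. Let $k_n=4^n$, and split the coordinates into consecutive blocks $I_n$ of size $4k_n+1$.

For $\omega\in\Omega$, let $T_n(\omega)$ be the least $t$ such that $u_i\le t$ whenever $\omega|t\sqsubseteq\omega_u$, $i\in I_n$ and $u_i\ne\infty$. Put $T_n(\omega)=\infty$ if there is no such $t$. This is a stopping time. Because $u\mapsto\omega_u$ is an embedding of $U_d$, some prefix of $\omega_u$ determines $u$ on $I_n$. So $T_n(\omega_u)$ is finite, and it is at least every finite $u_i$ with $i\in I_n$.

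Fix $\nu\colon\N\to\N$ that takes every value infinitely often. At time $t$, Min publicly names an action of Max, and Max sends a bit. He \emph{obeys} if he always plays the named action in the following round of $\M$. If his bit is 1, he \emph{rings bell} $\nu(t)$. Bell $n$ is \emph{good} if
\begin{itemize}
\item it is rung at most $k_n$ times, and
\item if $T_n<\infty$, it is rung at some time $t\ge T_n$.
\end{itemize}
Let $\E$ be the event that Max obeys and all but finitely many bells are good. Each bell is good on a $G_\delta$ set, so $\E$ is $\mathbf\Sigma^0_3$.

\head{Min has no winning strategy.}
Fix $\pi$. Max obeys. At a time $t$ with $\nu(t)=n$, let $F_t$ be the event that $T_n\le t$ and bell $n$ has not been rung in the interval $[T_n,t)$. Max rings iff the conditional probability of $F_t$ given his view is at least $2^{-n}$. This defines his strategy by recursion on $t$.

Let $R_t$ be the event that he rings at time $t$. Then $\Prob(R_t\cap F_t)\ge2^{-n}\Prob(R_t)$. For fixed $n$ the events $R_t\cap F_t$ are disjoint, so bell $n$ is rung at most $2^n$ times in expectation. It is therefore rung more than $k_n$ times with probability at most $2^{-n}$.

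Also $\Prob(F_t\setminus R_t)\le2^{-n}$. If $T_n$ is finite and the bell is never rung from time $T_n$ on, then $F_t\setminus R_t$ holds for all large $t$ with $\nu(t)=n$. By Fatou's lemma this has probability at most $2^{-n}$. The Borel--Cantelli lemma gives $\Prob(\E)=1$.

\head{Max has no winning strategy.}
Suppose that $\sigma$ is winning. Let $\pi_u$ name the actions of Max in $\omega_u$ and play the actions of Min in $\omega_u$. Against $\pi_u$, Max obeys almost surely, and the play of $\M$ is $\omega_u$. The law of his bits up to time $t$ depends only on $X(\omega_u|t)$. Let $p_n(u)$ be the probability that bell $n$ is good.

Let $w$ be a finite initial segment of coordinates, and let $I_n$ lie beyond it. We claim that $w$ has a finite extension $w'$ such that $p_n(u)\le1/2$ for all $u$ extending $w'$.

Suppose not. Let $e(u)$ be the expectation of the minimum of $k_n$ and the number of rings of bell $n$. We construct $u^0,\ldots,u^{|I_n|}$ extending $w$, such that exactly the first $i$ coordinates of $u^i$ in $I_n$ are finite and
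\[
e(u^{i+1})\ge e(u^i)+1/4.
\]
This is impossible, because $0\le e\le k_n$ and $|I_n|>4k_n$.

Take any $u^0$ that extends $w$ and equals $\infty$ on $I_n$. Given $u^i$, choose $t$ such that counting only the rings up to time $t$ already gives expectation at least $e(u^i)-1/4$. For large $L>t$, let $w'$ consist of the first $L$ coordinates of $u^i$, with the $(i+1)$-th coordinate of $I_n$ changed from $\infty$ to $L$. By continuity on $U_c$, we can choose $L$ so large that $w'$ covers $I_n$ and every $u$ extending $w'$ has $X(\omega_u|t)=X(\omega_{u^i}|t)$.

By assumption, some $u^{i+1}$ extending $w'$ has $p_n(u^{i+1})>1/2$. We have $t<L\le T_n(\omega_{u^{i+1}})<\infty$. So whenever bell $n$ is good, it is rung at most $k_n$ times in total and at least once after time $t$. Hence $e(u^{i+1})\ge e(u^i)-1/4+1/2$. This proves the claim.

Applying the claim repeatedly gives a single $u$ with $p_n(u)\le1/2$ for infinitely many $n$. Against $\pi_u$, infinitely many bells fail to be good with probability at least $1/2$. This contradicts the choice of $\sigma$.
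\end{proof}

This completes the proof of Theorem~\ref{thm:char}.

\subsection{Finite-State Monitoring}

A monitoring structure is \emph{finite-state} if its signals are output by a finite deterministic transducer that reads the pairs of actions. We assume that all states are reachable. A walk in the transducer has a view for each player.

\begin{theorem}\label{thm:finite}
Let $\M$ be finite-state. All Borel almost-sure objectives in all games over $\M$ are strongly determined iff neither of the following patterns occurs.
\begin{enumerate}
\item[(P1)] Two different closed walks at the same state have the same view for Max.
\item[(P2)] Two different infinite walks start at the same state, stay in its strongly connected component, and have the same view for Min.
\end{enumerate}
This is decidable in polynomial time.
\end{theorem}

Pattern (P1) is the familiar criterion for exponential ambiguity of automata \cite{WS}.

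\begin{proof}
By Theorem~\ref{thm:char}, it suffices to show that (C1) fails iff (P1) occurs, and that (C2) fails iff (P2) occurs. Let $C_h$ be the closed set of plays that extend $h$ and never leave the component of the state reached by $h$. These countably many sets cover $\Omega$.

If (P1) occurs, concatenating the two walks in all orders gives uncountably many plays with the same view for Max. A decoder recovers at most one of them, so (C1) fails.

Suppose that (P1) does not occur. Consider two different walks inside a component, with the same start and the same view for Max. They cannot end in the same state, since a common return path would then produce (P1). So only finitely many plays of $C_h$ share a view. Hence every play has a prefix $h'$ such that it is the only play in $C_{h'}$ with its view. The canonical decoder of $C_{h'}$ recovers it, and (C1) holds.

If (P2) does not occur, then $Y$ is injective on every $C_h$, and (C2) holds by Lemma~\ref{lem:punctual}. Suppose that (P2) occurs at the state reached by $h$. Every prefix of a play in $C_h$ can be continued within the component to that state. So $Y$ is not injective on any nonempty relatively open subset of $C_h$. By the Baire category theorem, $C_h$ is not covered by countably many closed sets on which $Y$ is injective. Thus (C2) fails.

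Both patterns can be found by graph search in the product of the transducer with itself.
\end{proof}

\begin{example}[a renewable secret]\rm
One player, the holder, secretly chooses a bit. In each later round the holder either publicly keeps it, or discloses it and chooses a new secret bit in the next round. The other player has a single action in $\M$.

If Min is the holder, then her view determines the play, so (P2) does not occur. Max's view of a closed walk shows all bits chosen in it except possibly the last, and that one is fixed by the final state. So (P1) does not occur either. All games over this structure are strongly determined.

If Max is the holder, then keeping 0 forever and keeping 1 forever form pattern (P2). So some game over the structure has an $F_\sigma$ almost-sure objective that is not strongly determined. This happens although Min is never missing more than one bit.
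\end{example}

\section{Conclusions and Open Problems}

Strong determinacy of almost-sure Borel objectives requires neither perfect information nor the existence of a value. It holds whenever Max can decode the play with finite advice and Min can do so punctually (Theorem~\ref{thm:det}). For deterministic monitoring structures nothing less suffices (Theorem~\ref{thm:char}). No such result is possible for thresholds in $(0,1)$, in view of the perfect-information counterexample in \cite{KMSW}.

Our converse concerns deterministic monitoring with public rounds. For a fixed game with noisy private signals we have proved sufficiency only. There the players cannot steer the game along a chosen play, so an exact criterion would have to take the probabilities into account. We leave this open.

We also do not know whether $\mathbf\Sigma^0_3$ can be replaced by $F_\sigma$ in Theorem~\ref{thm:char}. Nor do we know which finite-state structures make all $\omega$-regular almost-sure objectives strongly determined.

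\end{document}
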